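\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=cyan]{hyperref}
\usepackage[a4paper,lmargin=3cm,rmargin=3cm,tmargin=4cm,bmargin=4cm]{geometry}

\DeclareMathOperator{\Lip}{Lip}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\lipnorm}[1]{\norm{#1}_L}
\newcommand{\lipfree}[1]{\mathcal{F}({#1})}
\newcommand{\restrict}{\mathord{\upharpoonright}}
\newcommand{\compl}{\stackrel{c}{\hookrightarrow}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customtheorem}[1]
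  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\begin{document}

\title{Lipschitz spaces over non-porous sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Aliaga's theorem that $\mathrm{Lip}_0(M)$ is isomorphic to $\mathrm{Lip}_0(X)$ whenever $X$ is $\mathbb{R}^n$ or a Carnot group and $M\subset X$ is not porous. Two explicit operators exhibit the $\ell_\infty$-sum of countably many copies of $\mathrm{Lip}_0(X)$ as a complemented subspace of $\mathrm{Lip}_0(M)$. Neither well-separated families nor earlier isomorphism theorems for Lipschitz spaces are needed.
\end{abstract}

\maketitle

\section{Introduction}

For a metric space $(X,d)$ with a distinguished point $0$, write $\Lip_0(X)$ for the space of Lipschitz functions $f:X\to\RR$ that vanish at $0$. The least Lipschitz constant $\lipnorm{f}$ is a complete norm on it, and it is the dual of the Lipschitz-free space $\lipfree{X}$. By McShane's theorem, a real Lipschitz function on a subset of $X$ extends to $X$ with the same constant. These facts can be found in \cite{Weaver}.

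Which subsets of $\RR^n$ have the same Lipschitz space as $\RR^n$, up to isomorphism? Balls do, by a theorem of Kaufmann \cite{Kaufmann}, and so do nets, by a theorem of Candido, C\'uth and Doucha \cite{CCD}. Aliaga \cite[Theorem 3.7]{Aliaga} found a common generalization, which also covers all sets of positive measure.

\begin{customtheorem}{\ref{th:main}}[Aliaga]
For every non-porous subset $M$ of $\RR^n$, the spaces $\Lip_0(M)$ and $\Lip_0(\RR^n)$ are isomorphic.
\end{customtheorem}

The longest step of the original proof is \cite[Proposition 2.6]{Aliaga}. Through Ramsey's theorem and a series of case distinctions, it produces balls in which $M$ is increasingly dense and which are \emph{well-separated}: points $x,y$ of different balls satisfy $d(x,y)\geq\lambda(d(x,x_0)+d(y,x_0))$ for fixed $x_0$ and $\lambda>0$. The proof then uses a decomposition of free spaces over well-separated unions, a lemma on deleting a point, a limit lemma from \cite{CCD}, a linear extension theorem, and two isomorphism theorems of Kaufmann. The lecture notes \cite{AliagaNotes} present the result in the same framework. A second route is to dualize the relation between $\lipfree{\ZZ^n}$ and $\lipfree{M}$ proved in \cite{AliagaFree} and apply \cite{CCD}, but that relation again depends on \cite[Proposition 2.6]{Aliaga}.

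Our purpose is to give a simpler proof. Well-separation serves to glue \emph{arbitrary} Lipschitz functions given on the balls. Functions that vanish outside their balls can be glued as soon as the balls are disjoint, and a cutoff that achieves this can be made to disappear in the limit. This leads to three steps.
\begin{itemize}
\item Repeated cutting by hyperplanes gives disjoint balls that are almost filled by $M$ (Proposition \ref{pr:balls}).
\item Given a bounded sequence $(f_j)$ in $\Lip_0(\RR^n)$, we place rescaled cutoffs of each $f_j$ in infinitely many of these balls and add them all up. Every $f_j$ is recovered by a blow-up from the values of the sum on $M$ (Proposition \ref{pr:sum}).
\item A linear extension operator and Pe\l czy\'nski's method finish the proof. The second step has already supplied a whole $\ell_\infty$-sum, so Kaufmann's theorems are not required.
\end{itemize}

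The plan of combining almost filled balls with Pe\l czy\'nski's method is Aliaga's, and the recovery by an ultrafilter limit comes from \cite[Lemma 1.3]{CCD}. Radial cutoffs and sums of disjointly supported Lipschitz functions are standard devices; see \cite{Kalton} and \cite{CDW}, respectively. What we add is the selection of the balls and the use of these devices to bypass the structure theory listed above. The argument covers Carnot groups as well, so it also proves \cite[Theorem 3.10]{Aliaga}.

Section \ref{sec:porous} selects the balls. Section \ref{sec:main} constructs the operators and deduces the theorem in both settings, and Section \ref{sec:questions} comments on two related questions. The linear extension theorem is classical, but a short proof is included in the Appendix.

\subsection*{Notation}

Balls $B(p,r)$ are open, and ambient spaces have more than one point. Changing the base point does not affect the isometry class of a Lipschitz space. For Banach spaces $Y$ and $Z$, we denote by $\ell_\infty(Y)$ the space of bounded sequences in $Y$ with the supremum norm. We write $Y\sim Z$ for isomorphism, and $Y\compl Z$ when $Y$ is isomorphic to a complemented subspace of $Z$. The latter holds if there are bounded operators $T:Y\to Z$ and $S:Z\to Y$ with $ST=\mathrm{Id}$.

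Pe\l czy\'nski's method \cite{Pelczynski} is the implication
\begin{equation}\label{eq:pel}
Z\compl Y\compl Z \quad\text{and}\quad Z\sim\ell_\infty(Z) \qquad\Longrightarrow\qquad Y\sim Z .
\end{equation}
To recall why it holds, write $Y\sim Z\oplus V$ and $Z\sim Y\oplus W$. Then $Y\sim Z\oplus Z\oplus V\sim Z\oplus Y$, and $Z\sim\ell_\infty(Y)\oplus\ell_\infty(W)\sim Y\oplus\ell_\infty(Y)\oplus\ell_\infty(W)\sim Y\oplus Z$.

\section{Porous sets and disjoint balls}
\label{sec:porous}

\begin{definition}
A subset $M$ of an unbounded metric space $X$ is \emph{porous} if, for some $\lambda>0$, every ball $B(p,r)$ in $X$ contains a ball of radius $\lambda r$ that misses $M$.
\end{definition}

This is the notion used in \cite{Aliaga}; the choice between open and closed balls only affects $\lambda$.

\begin{definition}
Fix $M\subset X$. A ball $B(p,r)$ is \emph{$\ep$-full} if $d(x,M)\leq\ep r$ for all $x\in B(p,r)$. A set $U\subset X$ is \emph{rich} if it contains an $\ep$-full ball for every $\ep>0$.
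\end{definition}

Inside an $\ep$-full ball, any ball of half the radius is $2\ep$-full. To cut balls in two, we use the following property of $X$.
\begin{itemize}
\item[(H)] There is a function $h:X\to\RR$ such that every ball $B(p,r)$ contains a ball of radius $r/2$ on which $h>h(p)$, and another on which $h<h(p)$.
\end{itemize}
Every Banach space satisfies (H): take a unit vector $v$, a linear functional $h$ with $\norm{h}=h(v)=1$, and the balls $B(p\pm\frac r2v,\frac r2)$.

\begin{proposition}\label{pr:balls}
Let $X$ satisfy \textup{(H)}, and let $M\subset X$ be non-porous. For any sequence $(\ep_i)$ of positive numbers, there are pairwise disjoint balls $B_i$ such that $B_i$ is $\ep_i$-full.
\end{proposition}

\begin{proof}
First, $X$ is rich. Indeed, for each $\lambda\in(0,\frac12)$ there is a ball $B(p,r)$ in which every ball of radius $\lambda r$ meets $M$, and then $B(p,r/2)$ is $2\lambda$-full. By induction, it now suffices to show that, given $\ep>0$, every rich set $U$ contains an $\ep$-full ball and a rich set disjoint from that ball.

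Take an $\frac\ep2$-full ball $B(p,r)\subset U$ and put
$$
U^+=\{x\in U: h(x)>h(p)\}, \qquad U^-=\{x\in U: h(x)<h(p)\}.
$$
By (H), both sets contain an $\ep$-full ball. Again by (H), every $\eta$-full ball $B(q,s)\subset U$ contains a $2\eta$-full ball that lies in $U^+$ if $h(q)\geq h(p)$, and in $U^-$ otherwise. One of these alternatives occurs for arbitrarily small $\eta$, so one of $U^+$, $U^-$ is rich. Keep that set, and take the $\ep$-full ball from the other.
\end{proof}

\section{Proof of the main result}
\label{sec:main}

To move functions into the balls, we need dilations.
\begin{itemize}
\item[(D)] For all $p\in X$ and $s>0$, there is a bijection $\varphi:X\to X$ with $\varphi(0)=p$ and $d(\varphi(x),\varphi(y))=s\,d(x,y)$ for all $x,y\in X$.
\end{itemize}
In a Banach space, take $\varphi(x)=p+sx$.

\begin{proposition}\label{pr:sum}
Let $X$ satisfy \textup{(H)} and \textup{(D)}, and let $M\subset X$ be non-porous. Then
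$$
\ell_\infty(\Lip_0(X))\compl\Lip_0(M).
$$
\end{proposition}

\begin{proof}
After moving $M$ by an isometry of $X$, we may assume that $0\in M$. Proposition \ref{pr:balls} gives pairwise disjoint balls $B_{jk}$, indexed by $j,k\in\NN$, such that $B_{jk}$ is $k^{-2}$-full. Write $B_{jk}=B(p_{jk},ks_{jk})$, and let $\varphi_{jk}$ be the map given by (D) for $p_{jk}$ and $s_{jk}$. It takes $B(0,k)$ onto $B_{jk}$, so
\begin{equation}\label{eq:close}
d(\varphi_{jk}(x),M)\leq s_{jk}/k \qquad\text{for } x\in B(0,k).
\end{equation}

\emph{The operator $T$.} Let $\chi_k(x)=\max\{0,1-d(x,0)/k\}$. For $f\in\Lip_0(X)$, the function $\chi_kf$ vanishes outside $B(0,k)$. Moreover $\lipnorm{\chi_kf}\leq2\lipnorm{f}$, since for $x\in B(0,k)$ and $y\in X$ we have $\abs{f(x)}\leq k\lipnorm{f}$ and hence
$$
\abs{(\chi_kf)(x)-(\chi_kf)(y)}\leq\abs{f(x)}\abs{\chi_k(x)-\chi_k(y)}+\chi_k(y)\abs{f(x)-f(y)}\leq2\lipnorm{f}d(x,y).
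$$
Given $\mathbf f=(f_j)\in\ell_\infty(\Lip_0(X))$, define a function on $X$ by
$$
F=\sum_{j,k}s_{jk}\,(\chi_kf_j)\circ\varphi_{jk}^{-1}.
$$
The term with index $(j,k)$ is $2\norm{\mathbf f}$-Lipschitz and vanishes outside $B_{jk}$. As the balls are disjoint, at most two terms contribute to a difference $F(x)-F(y)$. Therefore $T\mathbf f=(F-F(0))\restrict_M$ defines a linear operator $T:\ell_\infty(\Lip_0(X))\to\Lip_0(M)$ with $\norm{T}\leq4$.

\emph{The operator $S$.} Fix a free ultrafilter $\mathcal U$ on $\NN$. Given $g\in\Lip_0(M)$, take any Lipschitz extension $u:X\to\RR$ of $g$ and set
\begin{equation}\label{eq:S}
(Sg)_j(x)=\lim_{k,\,\mathcal U}\frac{u(\varphi_{jk}(x))-u(\varphi_{jk}(0))}{s_{jk}} \qquad (j\in\NN,\ x\in X).
\end{equation}
As a function of $x$, each quotient is $\lipnorm{u}$-Lipschitz and vanishes at $0$. So the limit exists and has the same two properties. It does not depend on $u$: two extensions differ by at most $C\,d(\cdot,M)$ for some constant $C$, so by \eqref{eq:close} their quotients differ by at most $2C/k$ once $k>d(x,0)$. It follows that $S:\Lip_0(M)\to\ell_\infty(\Lip_0(X))$ is linear, and McShane's theorem gives $\norm{S}\leq1$.

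Finally, for $g=T\mathbf f$ we may use $u=F-F(0)$. If $k>d(x,0)$, then $\varphi_{jk}(x)$ and $\varphi_{jk}(0)$ lie in $B_{jk}$, so the quotient in \eqref{eq:S} equals $\chi_k(x)f_j(x)$. This tends to $f_j(x)$ as $k\to\infty$. Hence $ST=\mathrm{Id}$.
\end{proof}

Complementation in the other direction comes from linear extension, and only here does finite dimension enter. We use it in the following form.
\begin{itemize}
\item[(V)] $X$ is separable, and there are a Borel measure $\mu$ on $X$ and a number $Q\geq1$ such that $\mu(B(x,r))=r^Q$ for all $x\in X$ and $r>0$.
\end{itemize}

\begin{lemma}\label{lm:extension}
Let $X$ satisfy \textup{(V)}, and let $0\in M\subset X$. There is a bounded linear operator $E:\Lip_0(M)\to\Lip_0(X)$ with $(Ef)\restrict_M=f$ for all $f$. In particular, $\Lip_0(M)\compl\Lip_0(X)$.
\end{lemma}

For $\RR^n$ this goes back to Whitney \cite{Whitney}, and in general it is a special case of the theorem of Lee and Naor on doubling spaces \cite{LeeNaor}. A direct proof is given in the Appendix.

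\subsection{The Euclidean case}

We have checked (H) and (D) for $\RR^n$, and a multiple of Lebesgue measure gives (V) with $Q=n$.

\begin{theorem}\label{th:main}
For every non-porous subset $M$ of $\RR^n$, the spaces $\Lip_0(M)$ and $\Lip_0(\RR^n)$ are isomorphic.
\end{theorem}

\begin{proof}
Put $X=\RR^n$ and $Z=\ell_\infty(\Lip_0(X))$. By Proposition \ref{pr:sum} and Lemma \ref{lm:extension},
\begin{equation}\label{eq:chain}
Z\compl\Lip_0(M)\compl\Lip_0(X)\compl Z,
\end{equation}
where the last relation is the inclusion of one coordinate. Reindexing shows that $Z\sim\ell_\infty(Z)$. By \eqref{eq:pel}, both $\Lip_0(M)$ and $\Lip_0(X)$ are isomorphic to $Z$.
\end{proof}

A porous set has no Lebesgue density points, so the theorem applies to every set of positive measure, as noted in \cite[Corollary 3.8]{Aliaga}.

\subsection{The Carnot group case}

We recall the basic facts from \cite{LeDonne}. Let $G$ be a Carnot group, that is, a connected and simply connected Lie group with a stratified Lie algebra $\mathfrak g=V_1\oplus\dots\oplus V_m$. In particular, $[\mathfrak g,\mathfrak g]=V_2\oplus\dots\oplus V_m$. Fix a norm on $V_1$. A curve is horizontal if its velocity, left-translated to the identity $0$, lies in $V_1$, and its length is the integral of the norm of that velocity. The Carnot-Carath\'eodory distance $d(x,y)$ is the infimum of the lengths of horizontal curves from $x$ to $y$. It is left-invariant and induces the manifold topology, and its balls are relatively compact. For each $s>0$ there is an automorphism $\delta_s$ of $G$ that multiplies distances by $s$ and Haar measure by $s^Q$, where $Q=\sum_i i\dim V_i$.

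\begin{theorem}\label{th:carnot}
For every non-porous subset $M$ of a Carnot group $G$ with its Carnot-Carath\'eodory distance, the spaces $\Lip_0(M)$ and $\Lip_0(G)$ are isomorphic.
\end{theorem}

\begin{proof}
The proof of Theorem \ref{th:main} uses only (H), (D) and (V). The maps $x\mapsto p\cdot\delta_s(x)$ give (D), and Haar measure, normalized on $B(0,1)$, gives (V).

For (H), take a unit vector $v\in V_1$ and $\xi\in V_1^*$ with $\norm{\xi}=\xi(v)=1$, and extend $\xi$ by zero on $[\mathfrak g,\mathfrak g]$. Then $\xi$ is a Lie algebra homomorphism, so it is the differential of a group homomorphism $h:G\to\RR$. Along a horizontal curve, the derivative of $h$ is $\xi$ applied to the left-translated velocity, so $h$ is $1$-Lipschitz. The points $q_\pm=p\cdot\exp(\pm\frac r2v)$ satisfy $d(p,q_\pm)\leq\frac r2$ and $h(q_\pm)=h(p)\pm\frac r2$. Thus $B(q_+,\frac r2)$ and $B(q_-,\frac r2)$ are the balls required by (H).
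\end{proof}

\section{Questions and discussion}
\label{sec:questions}

Proposition \ref{pr:sum} holds in every Banach space $X$, whatever its dimension. In that generality, \cite[Proposition 3.5]{Aliaga} gives a complemented copy of $\Lip_0(X)$ in $\Lip_0(N)$ for a suitable subset $N\subset M$, whereas here the copy lies in $\Lip_0(M)$ itself. Only the middle relation in \eqref{eq:chain} is missing. Consequently, \cite[Question 2]{Aliaga}, which asks whether Theorem \ref{th:main} extends to all Banach spaces, is equivalent to the following.

\begin{question}
Does $\Lip_0(M)\compl\Lip_0(X)$ hold for every non-porous subset $M$ of a Banach space $X$?
\end{question}

The ultrafilter limit in \eqref{eq:S} prevents the argument from passing to the preduals. Some such obstruction is unavoidable, because $\ZZ$ is not porous in $\RR$ while $\lipfree{\ZZ}\sim\ell_1$ and $\lipfree{\RR}\sim L_1$. In particular, our proof does not settle \cite[Question 1]{Aliaga}, which asks whether $\lipfree{M}\sim\lipfree{\RR^n}$ whenever $M\subset\RR^n$ has positive measure.

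\section*{Appendix}

We prove Lemma \ref{lm:extension} by averaging over balls whose radius is the distance to $M$. The idea is that of Johnson, Lindenstrauss and Schechtman \cite{JLS}; see \cite{BDS} for a related construction in doubling spaces.

\begin{proof}[Proof of Lemma \ref{lm:extension}]
Lipschitz functions extend uniquely to the closure, so we may assume that $M$ is closed. Put $\rho(x)=d(x,M)$ and fix a dense sequence in $M$. For $z\notin M$, let $\pi(z)$ be its first term at distance less than $2\rho(z)$ from $z$, and for $z\in M$ let $\pi(z)=z$. The map $\pi:X\to M$ is Borel. Let $P_x$ be the normalized restriction of $\mu$ to $B(x,\rho(x))$ if $x\notin M$, and the unit mass at $x$ if $x\in M$. For $P_x$-almost every $z$ we have
\begin{equation}\label{eq:five}
d(x,\pi(z))\leq d(x,z)+2\rho(z)\leq5\rho(x).
\end{equation}
Hence $Ef(x)=\int f\circ\pi\,dP_x$ is well defined. It is linear in $f$ and equals $f(x)$ for $x\in M$.

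Let $\lipnorm{f}\leq1$ and $x\neq y$. Put $t=d(x,y)$ and $r=\rho(x)$, and assume by symmetry that $\rho(y)\leq r$. By \eqref{eq:five},
\begin{equation}\label{eq:osc}
\abs{f(\pi(z))-f(\pi(w))}\leq10r+t \qquad\text{for $P_x\otimes P_y$-almost every $(z,w)$.}
\end{equation}
If $r\leq2t$, this gives $\abs{Ef(x)-Ef(y)}\leq21t$. If $r>2t$, then $\rho(y)\geq r-t$, so $A=B(x,r-2t)$ is contained in both $B(x,\rho(x))$ and $B(y,\rho(y))$. These two balls have measure at most $r^Q$, so $P_x$ and $P_y$ both dominate $\nu=r^{-Q}\mu\restrict_A$. The positive measures $P_x-\nu$ and $P_y-\nu$ have the same mass $1-(1-2t/r)^Q\leq2Qt/r$. Cancelling $\nu$ and using \eqref{eq:osc}, we get
$$
\abs{Ef(x)-Ef(y)}\leq\frac{2Qt}{r}\,(10r+t)\leq21Qt .
$$
Thus $\norm{E}\leq21Q$. Restriction to $M$ is a bounded left inverse of $E$, so $\Lip_0(M)\compl\Lip_0(X)$.
\end{proof}

\end{document}
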